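\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\mv}{\mathcal V}
\newcommand{\ml}{\mathcal L}
\newcommand{\mo}{\mathcal O}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Affine varieties and the de Rham class of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belkale, Brosnan and Mukhopadhyay found an algebraic form representing the map from compactly supported to ordinary cohomology, and a logarithmic refinement of that map, for rank one local systems on hyperplane complements. We first obtain such a form for every integrable connection, of any rank, on every smooth affine variety. We obtain the refinement for every logarithmic extension of the connection, with no condition on the residues.

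We then return to arrangements. We give a closed formula for arbitrary matrix weights, and answer in the negative a question of the same authors about the image of the map.
\end{abstract}

\section{Introduction}
Let $U$ be a smooth affine complex variety of pure dimension $M\ge1$. Let $(\mv,\nabla)$ be an algebraic vector bundle on $U$ with an integrable connection, and $\ml$ its local system of horizontal sections. We study the map
\begin{equation}\label{natural}
H^M_c(U,\ml)\to H^M(U,\ml).
\end{equation}
In any other degree, one of the two groups vanishes. By Poincar\'e duality, \eqref{natural} is an element of $H^M(U,\ml)\otimes H^M(U,\ml^\vee)$, the class of the diagonal. When \eqref{natural} is bijective, this element is the inverse of the intersection form. The problem is to write down an algebraic form on $U\times U$ that represents it.

Belkale, Brosnan and Mukhopadhyay \cite{BBM} solved this problem when $U$ is the complement of hyperplanes $Z(f_1),\dots,Z(f_r)$ in $\C^M$ and $\nabla=d+\sum a_i\dlog f_i$ with $a_i\in\C$. Their answer is the contravariant form of Schechtman and Varchenko \cite{SV},
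\begin{equation}\label{BBMform}
\sum_{i_1<\dots<i_M}\ \prod_{s=1}^M a_{i_s}\dlog f_{i_s}(x)\wedge\dlog f_{i_s}(y).
\end{equation}
We solve it for all $U$ and all $(\mv,\nabla)$.

Cohomology is taken in the analytic topology unless stated otherwise, and $\Gamma$ denotes algebraic sections. On a variety of dimension $n$, dualities are normalized by $\Tr=(2\pi i)^{-n}\int$. A sign written $\pm$ depends only on the dimensions and indices involved.

\subsection{The form $S$}\label{formS}
Let $X\subset\C^N$ be a smooth closed subvariety of pure dimension $M$. Put $c=N-M$ and $R=\C[x_1,\dots,x_N]$. Let
$$G^\bullet=(G^0\xrightarrow{\nabla}G^1\xrightarrow{\nabla}\cdots\xrightarrow{\nabla}G^M)$$
be a complex of algebraic vector bundles on $X$ whose differentials are algebraic differential operators. The formula uses the following data, which always exist (Lemma \ref{lift}):
\begin{enumerate}
\item[(a)] Resolutions $0\to F^p_c\to\dots\to F^p_0\xrightarrow{\epsilon}\Gamma(X,G^p)\to0$ by finite free $R$-modules, with chosen bases.
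\item[(b)] Matrices $D_k$ of polynomial differential operators, which lift $\nabla$ and assemble these resolutions into a complex
$$F^0\xrightarrow{D_1}F^1\xrightarrow{D_2}\cdots\xrightarrow{D_N}F^N,\qquad F^k=\bigoplus_{p-q=k-c}F^p_q .$$
\end{enumerate}
Since $F^N=F^M_0$ and $F^0=F^0_c$, there are surjections $\epsilon:F^N\to\Gamma(X,G^M)$ and
$$\epsilon':\Hom_R(F^0,R)\to\Ext^c_R(\Gamma(X,G^0),R)\cong\Gamma(X,\Omega^M_X\otimes(G^0)^\vee).$$
The last identification is the fundamental local isomorphism \cite[III.7]{Ha}, with $\Omega^N_{\C^N}$ trivialized by $dx=dx_1\cdots dx_N$.

For $0\le k\le N$, let $\tau_k$ be the operator on Laurent series that keeps the monomials whose exponents are $\ge0$ in $x_1,\dots,x_k$ and $<0$ in $x_{k+1},\dots,x_N$. Define
\begin{equation}\label{B}
B(x,y)=\tau_ND_N\cdots\tau_2D_2\,\tau_1D_1\Bigl(\frac{\id}{(x_1-y_1)\cdots(x_N-y_N)}\Bigr).
\end{equation}
Here the fraction is expanded for $|x_j|>|y_j|$, and all operators act on $x$. The matrix $B$ has polynomial entries. It is therefore an element of $F^N\otimes_\C\Hom_R(F^0,R)$, with $y$ the variable of the second factor. Put
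$$S=(\epsilon\otimes\epsilon')(B)=\sum_\nu\alpha_\nu\otimes\beta_\nu\ \in\ \Gamma(X,G^M)\otimes\Gamma(X,\Omega^M_X\otimes(G^0)^\vee).$$

\begin{theorem}\label{kernel}
\begin{enumerate}
\item[(a)] The natural map $\HH^M_c(X,G^\bullet)\to\HH^M(X,G^\bullet)$ is
$$\xi\mapsto\pm\sum_\nu\Tr(\beta_\nu\,\xi^0)\,[\alpha_\nu],$$
where $\xi^0$ is the image of $\xi$ in $H^M_c(X,G^0)$.
\item[(b)] Let $X=U$, and let $G^\bullet$ be the de Rham complex of $(\mv,\nabla)$. Then the algebraic $2M$-form $\pm S$ on $U\times U$ represents \eqref{natural}. In algebraic de Rham cohomology, $\pm[S]$ is the image of $\id$ under the Gysin map of the diagonal
$$H^0_{\rm dR}(U,\End\mv)\to H^{2M}_{\rm dR}(U\times U,\mv\boxtimes\mv^\vee).$$
\end{enumerate}
\end{theorem}

The last assertion matters for irregular connections, whose de Rham cohomology differs from that of $\ml$. The form $S$ depends on the choices made. These require only syzygies and divisions over $R$, and no cohomology has to be computed.

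\begin{remark}
Formula \eqref{B} has classical special cases. For $N=1$ and multiplication by $f$, it is the Bezoutian $(f(x)-f(y))/(x-y)$. For an ordinary differential operator, it is the polynomial in the ``exchange of parameter and argument'' of Abel, Jacobi and Fuchs. For hyperelliptic curves it gives Weierstrass's form (Section \ref{example}). In several variables, Borisov and Han \cite{BH} found an explicit pairing of this kind for better-behaved GKZ systems. The intersection form itself is computed for logarithmic forms in \cite{Ma}, and its general relation to periods is developed in \cite{FSY}.
\end{remark}

\subsection{The case of logarithmic connections}
The main theorem of \cite{BBM} concerns a refinement of \eqref{natural}. Let $P$ be a smooth projective variety of pure dimension $M$, let $E$ be a simple normal crossing divisor, and put $U=P-E$. Let $\mv$ now be a vector bundle on $P$, with an integrable connection $\nabla$ having logarithmic poles along $E$. Put $K(\mv)=(\Omega_P^\bullet(\log E)\otimes\mv,\nabla)$, and consider
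\begin{equation}\label{refined}
\HH^M(P,K(\mv(-E)))\to\HH^M(P,K(\mv)).
\end{equation}
Wedge product and Serre duality identify the source with the dual of $\HH^M(P,K(\mv^\vee))$ (see \cite[Appendix A]{EV}). So \eqref{refined} is an element
$$\Sigma\in\HH^M(P,K(\mv))\otimes\HH^M(P,K(\mv^\vee)).$$
If no residue of $\nabla$ has a nonzero integer eigenvalue, then \eqref{refined} is \eqref{natural}, by \cite[II.3]{De1} and duality. Otherwise it involves relative cohomology groups \cite{Lo}. By \cite[Theorem 48]{BBM}, the form \eqref{BBMform} represents a nonzero multiple of $\Sigma$ for all weights $a_i$.

Outside the setting of arrangements, global logarithmic forms on $P$ need not span these groups, so we allow one auxiliary pole. Embed $P$ in $\mathbb P^N$, and let $H$ be a smooth hyperplane section such that $E+H$ has simple normal crossings. Apply Section \ref{formS} to $X=P-H\subset\C^N$ and $G^\bullet=K(\mv)|_X$. The resulting $S$ is a $2M$-form on $X\times X$ with values in $\mv\boxtimes\mv^\vee$ and logarithmic poles along $E$. Put
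$$Q(\mv)=\Gamma(X,K(\mv)^M)/\nabla\Gamma(X,K(\mv)^{M-1}).$$
Our main result is the following.

\begin{theorem}\label{main}
Let $(P,E,\mv,\nabla)$ be arbitrary.
\begin{enumerate}
\item[(a)] The restriction map
$$\HH^M(P,K(\mv))\otimes\HH^M(P,K(\mv^\vee))\to Q(\mv)\otimes Q(\mv^\vee)$$
sends $\Sigma$ to $\pm[S]$.
\item[(b)] If $H$ is linearly equivalent to a divisor supported on $E$, this map is injective. Thus $\pm S$ represents $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis in (b) is automatic if $U$ is open in $\C^M$, since then $\operatorname{Pic}U=0$. It can be arranged for every affine $U$. Take a projective closure $\overline U$, and resolve both $\overline U$ and the rational map $\overline U\dashrightarrow P$ by blowing up centres at infinity. This gives a compactification $\pi:P_1\to P$ whose boundary $E_1$ supports an ample divisor. Pulling back $\mv$ changes neither the groups nor $\Sigma$, because $R\pi_*\Omega^p_{P_1}(\log E_1)=\Omega^p_P(\log E)$ \cite[Theorem 31.1]{MP}.
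\end{remark}

\subsection{Arrangements with matrix weights}
For arrangements the auxiliary pole can be avoided in every rank. Let $U$ be the complement of distinct hyperplanes $Z(f_i)\subset\C^M$. Let $V$ be a finite dimensional vector space, and let
$$\eta=\sum a_i\dlog f_i,\qquad a_i\in\End V,\qquad\eta\wedge\eta=0.$$
Let $(P,E)$ be any compactification as above, with $\mv=\mo_P\otimes V$ and $\nabla=d+\eta$.

An \emph{edge} is a nonempty intersection $L$ of hyperplanes. Let $\eta_L$ be the part of $\eta$ coming from the hyperplanes containing $L$, and let $f_L$ be the equation of any one of them. Put
$$\theta_L=\eta_L(x)\wedge\dlog f_L(y),\qquad S^{(k)}=\sum_{L_1\supset\dots\supset L_k}\theta_{L_k}\wedge\dots\wedge\theta_{L_1}.$$
The sum is over flags of edges with $\operatorname{codim}L_j=j$.

\begin{theorem}\label{flags}
For all such $a_i$, the logarithmic form $\pm S^{(M)}$ represents $\Sigma$. If the $a_i$ are scalars, then $S^{(M)}$ equals \eqref{BBMform}.
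\end{theorem}

A matrix version of the contravariant form is due to Khoroshkin and Varchenko \cite{KV}. They identify it with the map $j_!\to j_*$ on $\C^M$ under non-resonance conditions. Theorem \ref{flags} needs no such conditions. Its proof does not use \cite[Theorem 48]{BBM}, which it contains.

\subsection{The image}
Let the weights be scalars, and let $E'$ be the union of the components of $E$ along which $\eta$ has nonzero residue. It is shown in \cite[Section 3.5.1]{BBM} that the classes of forms in $H^0(P,\Omega^M(\log E'))$ lie in the image of \eqref{refined}, and it is asked there whether they span it.

\begin{theorem}\label{image}
\begin{enumerate}
\item[(a)] There is a weighted arrangement of nine lines for which these classes fail to span the image, for every choice of $P$.
\item[(b)] For any weighted arrangement, suppose that the open strata of $E$ are isomorphic to hyperplane complements, as for the wonderful compactifications of \cite{DP}. Then the image of \eqref{refined} equals the image of $\HH^M(P,(\Omega^\bullet(\log E'),d+\eta))$.
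\end{enumerate}
\end{theorem}

\section{Differential operators on affine space}
\subsection{The operators $D_k$}
We adapt a construction of Wall \cite{Wa}.

\begin{lemma}\label{lift}
The resolutions $F^p_\bullet$ exist. Write $d_0$ for their differentials. There are differential operators $d_j:F^p_q\to F^{p+j}_{q+j-1}$, $j\geq1$, such that $\epsilon d_1=\nabla\epsilon$ on $F^p_0$, and $D=\sum_{j\ge0}d_j$ satisfies $D^2=0$. For any such choice, $\epsilon$ gives a quasi-isomorphism $F^\bullet\to G^\bullet[-c]$ of complexes of analytic sheaves on $\C^N$.
\end{lemma}

The operators $D_k$ of Section \ref{formS} are the restrictions of $D$ to $F^{k-1}$.

\begin{proof}
The module $\Gamma(X,G^p)$ has projective dimension at most $c$, and finite projective $R$-modules are free. This gives the resolutions.

A differential operator from $R$ to an $R$-module is uniquely a finite sum $\sum m_\alpha\partial^\alpha$, with coefficients $m_\alpha$ in that module. Hence a differential operator with finite free source lifts along any $R$-linear map whose image contains its image. Define $d_1$ on $F^p_0$ by lifting $\nabla\epsilon$. Then define $d_j$ on $F^p_q$, by induction first on $j$ and then on $q$, by solving
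$$d_0d_j=-\sum_{i=1}^jd_id_{j-i}.$$
For $(j,q)=(1,1)$ and $(2,0)$, the right side is killed by $\epsilon$, because $\nabla\epsilon d_0=0$ and $\nabla^2\epsilon=0$. In the remaining cases, the relations already obtained give
$$d_0\sum_{i=1}^jd_id_{j-i}=-\sum_{l\ge1}d_l\sum_{m+n=j-l}d_md_n=0.$$
So the equation is always solvable.

Extended by zero on the terms with $q>0$, the map $\epsilon$ is a map of complexes. Filtering by $p$ shows that it is a quasi-isomorphism, since resolutions stay exact after analytification.
\end{proof}

\subsection{The main computation}
\begin{proposition}\label{laurent}
Let $F^0\xrightarrow{D_1}\cdots\xrightarrow{D_N}F^N$ be any complex of finite free $R$-modules and differential operators. Then the matrix $B$ in \eqref{B} has polynomial entries. The natural map $\HH^N_c(\C^N,F^\bullet)\to\HH^N(\C^N,F^\bullet)$ sends $\xi$ to the class of
$$\pm\Tr_y\bigl(B(x,y)\,\xi^0(y)\,dy\bigr)\in F^N,$$
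where $\xi^0$ is the image of $\xi$ in $H^N_c(\C^N,F^0)$.
\end{proposition}

\begin{proof}
Put $T=\tau_ND_N\cdots\tau_1D_1$. For $\alpha\in\mathbb Z_{\ge0}^N$ write $x^{-\alpha-1}=\prod x_j^{-\alpha_j-1}$. Each $D_k$ changes exponents by a bounded amount, and $\tau_N$ keeps only nonnegative exponents. So $T$ kills $x^{-\alpha-1}\id$ for all but finitely many $\alpha$, and
$$B=\sum_\alpha y^\alpha\,T(x^{-\alpha-1}\id)$$
is a polynomial.

The class $\xi$ comes from cohomology with supports in a polydisc $\{|x_j|\le\rho\}$. For $I\subset\{1,\dots,N\}$, the open set $O_I=\{|x_j|>\rho\text{ for }j\in I\}$ is Stein. Hence $\xi$ is represented by a cocycle of holomorphic sections
$$g_I\in F^{N-|I|}(O_I)$$
in the \v Cech complex extended by the term $I=\emptyset$. Its image in $\HH^N(\C^N,F^\bullet)$ is $[g_\emptyset]$. The Laurent series of $g_I$ has no negative powers of $x_j$ for $j\notin I$. Put $I_k=\{k+1,\dots,N\}$ and $g_k=g_{I_k}$, so that $g_N=g_\emptyset$.

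We first arrange that
\begin{equation}\label{normal}
\tau_kg_{k-1}=0\qquad(1\le k\le N).
\end{equation}
The series $w=\tau_kg_{k-1}$ is holomorphic on $O_{I_k}$. Regard it as a cochain of total degree $N-1$, placed at $I_k$. Its coboundary has component $\pm w$ at $I_{k-1}$, and component $0$ at $I_l$ for $l<k-1$. Subtracting these coboundaries, with the appropriate signs, for $k=1,\dots,N$ in turn gives \eqref{normal}.

The cocycle condition at $I_{k-1}$ reads
$$D_kg_{k-1}=\pm g_k+\sum_{j>k}\pm g_{I_{k-1}-\{j\}}.$$
Call a series \emph{$k$-negligible} if it is a sum over $j>k$ of series having no negative powers of $x_j$. Such series are killed by $\tau_k$. They are preserved by $D_k$, because its coefficients are polynomials. The last sum above is $k$-negligible, and by \eqref{normal} so is $g_{k-1}-\tau_{k-1}g_{k-1}$. Therefore
$$\tau_kg_k=\pm\tau_kD_k(\tau_{k-1}g_{k-1}).$$
Since $\tau_Ng_N=g_N$, iteration gives
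\begin{equation}\label{chain}
g_\emptyset=\pm T(\tau_0g_0).
\end{equation}

Finally, $g_0$ is a \v Cech representative of $\xi^0$. On such representatives, $\Tr$ is up to sign the coefficient of $(y_1\cdots y_N)^{-1}$ \cite[p.~651]{GH}. Thus
$$\tau_0g_0=\pm\sum_\alpha x^{-\alpha-1}\Tr(y^\alpha\xi^0\,dy).$$
Substituting this in \eqref{chain} proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{kernel}}
\subsection{Compact supports}
By Lemma \ref{lift}, $\xi$ corresponds to a class $\tilde\xi\in\HH^N_c(\C^N,F^\bullet)$. The projection $F^\bullet\to F^0$ factors through the quotient complex $F^0_\bullet$, which resolves $G^0$. So $\tilde\xi^0$ is the image of $\xi^0$ under the connecting map
$$H^M_c(X,G^0)\to H^N_c(\C^N,F^0_c).$$
For $\lambda\in\Hom_R(F^0,R)$, the class $\lambda(\tilde\xi^0)\,dx$ is therefore, up to sign, the Yoneda product of $\xi^0$ with $[\lambda\,dx]\in\Ext^c(G^0,\Omega^N)$.

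By the definition of $\epsilon'$, this extension class is the composite of $\epsilon'(\lambda):G^0\to\Omega^M_X$ with the fundamental class in $\Ext^c(\Omega^M_X,\Omega^N)$. The fundamental class induces the Gysin map $H^M_c(X,\Omega^M_X)\to H^N_c(\C^N,\Omega^N)$, which preserves $\Tr$ up to sign. (A partition of unity reduces this standard fact to the case of a coordinate subspace, where it is Cauchy's formula.) Hence
$$\Tr(\lambda(\tilde\xi^0)\,dx)=\pm\Tr(\epsilon'(\lambda)\,\xi^0).$$
Insert this in Proposition \ref{laurent} and apply $\epsilon$. This proves (a).

For a de Rham complex, represent $\xi$ by a closed smooth form $\varphi$ with compact support. Then $\xi^0$ is the class of its $(0,M)$ part, so $\Tr(\beta_\nu\xi^0)=(2\pi i)^{-M}\int\beta_\nu\wedge\varphi$. This is the Poincar\'e pairing, and the first assertion of (b) follows.

\subsection{Irregular connections}
In this subsection all cohomology is algebraic. Let $G'^\bullet$ be the de Rham complex of $\mv^\vee$, and let $\Delta$ be the diagonal. The Gysin image of $\id$ comes from a class $\delta\in\HH^{2M}_\Delta(U\times U,G^\bullet\boxtimes G'^\bullet)$. In local equations $t_1,\dots,t_M$ for $\Delta$, this class is the generalized fraction $\id\cdot dt_1\cdots dt_M/(t_1\cdots t_M)$.

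Replace $G^\bullet$ by $F^\bullet[c]$. In $\C^N\times U$, the subvariety $\Delta$ is cut out by the functions $u_j=x_j-y_j$. So $\delta$ is represented by a cocycle $(g_I)$ in the extended \v Cech complex with terms
$$\bigl(F^\bullet\otimes_\C\Gamma(U,G'^\bullet)\bigr)[u_j^{-1}:j\in I],$$
and $g_\emptyset$ represents the class we want. Expand each $u_j^{-1}$ in powers of $x_j^{-1}$, and project the coefficients from $\Gamma(U,G'^\bullet)$ to its top cohomology $H^M_{\rm dR}(U,\mv^\vee)$. We obtain a cocycle as in the proof of Proposition \ref{laurent}. It consists of formal Laurent series, with exponents bounded above and coefficients in $H^M_{\rm dR}(U,\mv^\vee)$. The derivation of \eqref{chain} applies unchanged to such series.

The series $\tau_0g_0$ depends only on the image of $\delta$ in $\HH^{M+N}_\Delta(F^0\boxtimes G'^\bullet)$. This image is obtained from the component of $\delta$ in $H^M_\Delta(G^0\boxtimes G'^M)$, through the connecting map to $H^N_\Delta(F^0_c\boxtimes G'^M)$. Regard $\epsilon'$ as an element of $F^0\otimes\Gamma(U,G'^M)$ which is constant in $x$. We claim that the connecting map gives
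$$\pm\,\epsilon'/(u_1\cdots u_N).$$
Both classes are natural for maps of resolutions. By the transformation law for generalized fractions, the displayed class does not depend on the coordinates of $\C^N$. So the claim can be checked formally at a point, with $U=\{x_1=\dots=x_c=0\}$, the bundle trivial, and $F^0_\bullet$ a Koszul complex. There the connecting map divides a fraction by $\pm x_1\cdots x_c=\pm u_1\cdots u_c$, as required.

Now \eqref{chain} gives $[g_\emptyset]=\pm[(1\otimes\epsilon')B]$. Applying $\epsilon$ completes the proof of (b).\qed

\subsection{An example}\label{example}
Let $U$ be the curve $f=w^2-p(z)=0$, with $p$ squarefree, and take the trivial connection. Put $(x_1,x_2)=(w,z)$ and $\vartheta=2w\,\partial/\partial z+p'(z)\,\partial/\partial w$. Then $dg=\vartheta(g)\,dz/2w$ on $U$, and $\vartheta f=0$. So we may take $D_1=(f,-\vartheta)^t$ and $D_2=(\vartheta,f)$. Writing $(\tilde w,\tilde z)$ for $y$, formula \eqref{B} gives
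$$B=\tau_2\Bigl(\vartheta\,\frac{w+\tilde w}{z-\tilde z}+\frac{2f}{(z-\tilde z)^2}\Bigr)
=\frac{p'(z)+p'(\tilde z)}{z-\tilde z}-2\,\frac{p(z)-p(\tilde z)}{(z-\tilde z)^2}.$$
For $p=4z^3-g_2z-g_3$ we get $S=\pm(z-\tilde z)\frac{dz}{w}\frac{d\tilde z}{\tilde w}$, and Theorem \ref{kernel} becomes Legendre's relation.

\section{Proof of Theorem \ref{main}}
\subsection{The auxiliary divisor}
Write $K=K(\mv)$, and let $j:X\to P$ be the inclusion. Let $K(\log H)$ be the logarithmic de Rham complex of $\mv$ for the divisor $E+H$, and let $K_H$ be that of $\mv|_H$ for $E\cap H$. Restriction and residue give exact sequences
\begin{gather}
0\to K(\log H)(-H)\to K\to K_H\to0,\label{restr}\\
0\to K\to K(\log H)\to K_H[-1]\to0.\label{resid}
\end{gather}

\begin{lemma}\label{alongH}
The natural maps
$$j_!j^{-1}K\to K(\log H)(-H),\qquad K(\log H)\to K(*H)\to Rj_*j^{-1}K$$
are quasi-isomorphisms. In particular $\HH^M(P,K(\log H))=\HH^M(X,K)=Q(\mv)$.
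\end{lemma}

\begin{proof}
Near a point of $H$, choose coordinates $(z,w)$ such that $H=\{z=0\}$ and $E$ is defined by a monomial in $w$. The operator $\nabla_{\partial/\partial z}$ has no poles, so $\mv$ has a holomorphic frame killed by it. By integrability, the connection matrix in this frame is independent of $z$. Thus each complex is the total complex of $\partial/\partial z$ acting on forms in the $dw$.

The map $\partial/\partial z:z\mo\to\mo$ is bijective, which gives the first assertion. The three maps
$$\mo\to z^{-1}\mo,\qquad \mo[z^{-1}]\to\mo[z^{-1}],\qquad j_*\mo\to j_*\mo$$
given by $\partial/\partial z$ all have kernel $\mo_H$ and cokernel $z^{-1}\mo_H$ along $H$. Since $j$ is a Stein morphism, this gives the second assertion. The last one follows from GAGA for $K(*H)$, since $X$ is affine.
\end{proof}

\subsection{Proof of (a)}
Use the duality of logarithmic complexes for $E+H$, together with Lemma \ref{alongH} for $\mv(-E)$ and for $\mv^\vee$. It identifies $Q(\mv^\vee)$ with the dual of $\HH^M_c(X,K(\mv(-E)))$. The class of a top form $\beta$ acts by $\xi\mapsto\pm\Tr(\beta\xi^0)$, and restriction from $P$ is the transpose of extension by zero. Hence the restriction of $\Sigma$ corresponds to the natural map
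$$\HH^M_c(X,K(\mv(-E)))\to\HH^M(X,K(\mv)).$$
This map factors through $\HH^M_c(X,K(\mv))$, so Theorem \ref{kernel}(a) computes it. The result is $\pm[S]$.

\subsection{Proof of (b)}
It suffices to show that $\HH^M(P,K)\to\HH^M(P,K(\log H))$ is injective, since the same argument applies to $\mv^\vee$. By \eqref{resid}, we need the surjectivity of
$$\operatorname{Res}:\HH^{M-1}(P,K(\log H))\to\HH^{M-2}(H,K_H).$$
As $X$ is Stein, $H^q_c(X,K^p)=0$ for $q<M$ \cite{Se}. Hence $\HH^k_c(X,K)=0$ for $k<M$. By \eqref{restr} and Lemma \ref{alongH}, every class in $\HH^{M-2}(H,K_H)$ is then the restriction of some $\zeta\in\HH^{M-2}(P,K)$.

By hypothesis there is a rational function $h$ whose divisor is $H$ plus a divisor supported on $E$. The closed form $\dlog h$ has logarithmic poles along $E+H$. So $\dlog h\wedge\zeta$ is a class in $\HH^{M-1}(P,K(\log H))$, and its residue is $\zeta|_H$.\qed

\begin{remark}
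The analogues of \eqref{refined} in other degrees need not vanish, but they reduce to Theorem \ref{main}. The argument above shows that $\HH^k(P,K)\to\HH^k(H,K_H)$ is injective for $k<M$. So for $0<k<M$, the map in degree $k$ is determined on a general linear section of dimension $k$, where $k$ is the middle degree. The map in degree $2M-k$ is the transpose of the map in degree $k$ for $\mv^\vee$.
\end{remark}

\section{Proof of Theorem \ref{flags}}
We give a criterion for a form to represent \eqref{natural}, verify it for $S^{(M)}$, and then pass to $\Sigma$ by rescaling $\eta$.

\subsection{A criterion}
On $U\times U$ use the coordinates $u=x-y$ and $y$, and bigrade holomorphic forms by their degrees in $du$ and $dy$. Let $\iota$ be contraction with $\sum u_j\,\partial/\partial u_j$, and let $d'$ be the holomorphic differential in $y$ at fixed $u$. Write $\eta=\sum\eta_j\,dx_j$, and put $\eta'=\sum\eta_j(x)\,dy_j$. For an $\End V$-valued form $\Phi$, set
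$$\nabla'\Phi=d'\Phi+\eta'\Phi-(-1)^{\deg\Phi}\Phi\,\eta(y).$$
On forms of degree $M$ in $du$, the twisted differential $\nabla$ of $\mv\boxtimes\mv^\vee$ equals $\bar\partial+\nabla'$. The next lemma is a de Rham variant of Andersson's weighted integral formulas \cite{An}.

\begin{lemma}\label{criterion}
Let $\Phi_0=\id,\Phi_1,\dots,\Phi_M$ be holomorphic forms, with $\Phi_k$ of bidegree $(k,k)$. Suppose that $\iota\Phi_k=-\nabla'\Phi_{k-1}$ for $1\le k\le M$. Then the current $\Phi_M-(-2\pi i)^M[\Delta]\id$ is $\nabla$-exact. Hence $\pm\Phi_M$ represents \eqref{natural}.
\end{lemma}

\begin{proof}
Put $b=|u|^{-2}\sum\bar u_j\,du_j$ and $v_k=b\wedge(\bar\partial b)^{k-1}$ for $1\le k\le M$. These forms are $O(|u|^{1-2k})$, hence locally integrable. We have $\iota v_1=1$ and, as currents,
$$\bar\partial v_k=\iota v_{k+1}\quad(k<M),\qquad \bar\partial v_M=(2\pi i)^M[\Delta].$$
The last identity is the Bochner--Martinelli formula.

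Put $J_0=\Phi_M$ and $J_k=\bar\partial v_k\wedge\Phi_{M-k}$ for $k\ge1$. The product $v_k\wedge\Phi_{M-k+1}$ has degree $M+1$ in $du$, so it vanishes. Applying $\iota$ gives $v_k\wedge\iota\Phi_{M-k+1}=J_{k-1}$. Therefore
$$\nabla(v_k\wedge\Phi_{M-k})=J_k-v_k\wedge\nabla'\Phi_{M-k}=J_k+J_{k-1}.$$
The alternating sum over $k$ shows that $J_0-(-1)^MJ_M$ is exact. For the last assertion, test this against products of closed compactly supported forms with values in $\mv^\vee$ and $\mv$.
\end{proof}

\subsection{Some log forms}\label{logforms}
Let $A^\bullet$ be the algebra generated by the forms $\dlog f_i$. Recall Brieskorn's decomposition $A^k=\bigoplus A_L$ over the edges of codimension $k$ \cite{OT}.

Fix an edge $Y$ of codimension $k\ge1$. On the subalgebra generated by the hyperplanes containing $Y$, contraction with the Euler field centred at a point of $Y$ is an odd derivation $\partial$, with $\partial\dlog f_i=1$. It is injective on the top degree part $A_Y$, since $\omega=\dlog f_Y\wedge\partial\omega$ there. Write $\partial_1,\partial_2$ for its copies in $x$ and $y$.

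Brieskorn's decomposition shows that $\eta_Y\wedge\eta_Y=0$. Applying $\partial$, we see that $a_Y=\sum_{Z(f_i)\supset Y}a_i$ commutes with each $a_i$ occurring in $\eta_Y$.

Let $\Phi_Y\in A_Y\otimes A_Y\otimes\End V$ be the part of $S^{(k)}$ with $L_k=Y$, and put $\Phi_{\C^M}=\id$. Let $\Psi_Y$ be the sum of the $\Phi_L$ over the edges $L\supset Y$ of codimension $k-1$. Thus $\Phi_Y=\theta_Y\Psi_Y$.

\begin{lemma}\label{two}
We have $\partial_2\Phi_Y=-\eta_Y(x)\Psi_Y$ and $\partial_1\Phi_Y=\Psi_Y\,\eta_Y(y)$.
\end{lemma}

\begin{proof}
This is clear for $k=1$. For $k\ge2$, let $\Xi$ be the sum of the $\Phi_{L'}$ over the edges $L'\supset Y$ of codimension $k-2$. A hyperplane through $Y$ either contains $L'$, in which case its form kills $\Phi_{L'}$, or meets $L'$ in an edge of codimension $k-1$. So induction gives
$$\partial_2\Psi_Y=-\eta_Y(x)\,\Xi,\qquad\partial_1\Psi_Y=\Xi\,\eta_Y(y).$$
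Hence $\partial_2(\eta_Y(x)\Psi_Y)=\eta_Y(x)\eta_Y(x)\Xi=0$. Since $\Phi_Y=-\dlog f_Y(y)\,\eta_Y(x)\Psi_Y$, the first identity follows.

Both sides of the second identity have top degree in $y$, so we may compare them after applying $\partial_2$. We find
\begin{align*}
\partial_2\partial_1\Phi_Y&=\partial_1(\eta_Y(x)\Psi_Y)=a_Y\Psi_Y-\eta_Y(x)\,\Xi\,\eta_Y(y),\\
\partial_2(\Psi_Y\eta_Y(y))&=\Psi_Ya_Y-\eta_Y(x)\,\Xi\,\eta_Y(y).
\end{align*}
These agree because $a_Y$ commutes with $\Psi_Y$.
\end{proof}

The first identity determines $\Phi_Y$ recursively, so $\Phi_Y$ is independent of the choice of the $f_L$. For scalar weights, the same recursion is satisfied by the components of $\prod_i(1+a_i\dlog f_i(x)\dlog f_i(y))$. Hence $S^{(M)}$ equals \eqref{BBMform} in that case.

We now check that the forms $S^{(k)}$ satisfy Lemma \ref{criterion}. Place the origin on $Y$, and let $\ell_1,\dots,\ell_k$ be linear equations for $Y$. Then $\Phi_Y$ is a matrix function times
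$$\prod_s d\ell_s(x)\,d\ell_s(y)=\prod_s d\ell_s(u)\,d\ell_s(y).$$
So $\Phi_Y$ has bidegree $(k,k)$. Being closed, it is killed by $d'$.

We have $\iota=\partial_1-\iota'$, where $\iota'$ is contraction with $\sum y_j\,\partial/\partial x_j$. Let $\sigma$ be the automorphism of forms that exchanges $dx_j$ with $dy_j$ and fixes functions. It multiplies $\Phi_Y$ by $(-1)^k$ and $\Psi_Y$ by $(-1)^{k-1}$, and it conjugates $\partial_2$ into $\iota'$. Applied to the first identity of Lemma \ref{two}, it gives $\iota'\Phi_Y=\eta'_Y\Psi_Y$. Combining this with the second identity,
$$\iota\Phi_Y=\Psi_Y\,\eta_Y(y)-\eta'_Y\Psi_Y .$$
Now sum over $Y$. Let $L$ be an edge of codimension $k-1$. For each $i$, either $Z(f_i)\cap L$ is an edge of codimension $k$, or $f_i$ is constant on $L$ and $df_i(y)\wedge\Phi_L=0$. Therefore
$$\iota S^{(k)}=S^{(k-1)}\eta(y)-\eta'S^{(k-1)}=-\nabla'S^{(k-1)}.$$
By Lemma \ref{criterion}, $\pm S^{(M)}$ represents \eqref{natural}.

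\subsection{Arbitrary weights}
By \cite{ESV}, we have $H^0(P,\Omega^p(\log E))=A^p$ and $H^q(P,\Omega^p(\log E))=0$ for $q>0$. By Serre duality, $\Omega^p(\log E)(-E)$ has cohomology only in degree $M$, and $d$ acts as zero on it. So for the connection $d+t\eta$ with $t\ne0$, the map \eqref{refined} is a map
$$\Sigma_t:\ \ker\bigl(\eta\text{ on }H^M(P,\mo(-E))\otimes V\bigr)\to(A^M\otimes V)/\eta\wedge(A^{M-1}\otimes V)$$
between spaces that do not depend on $t$.

Carry out the same computation with coefficients in $\C[t]$. An element $\xi$ of the source defines a hypercohomology class over $\C[t]$, whose image is represented by an element of $A^M\otimes V[t]$. This element specializes to $\Sigma_t(\xi)$. Thus $\Sigma_t$ is polynomial in $t$.

For small $t\neq0$, no residue of $d+t\eta$ has a nonzero integer eigenvalue. Then \eqref{refined} is \eqref{natural}, and Section \ref{logforms} gives $\Sigma_t=\pm t^M[S^{(M)}]$. This identity therefore holds for $t=1$.\qed

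\section{Proof of Theorem \ref{image}}
\subsection{Nine lines}
In the plane $x_1+x_2+x_3=0$, take the lines $x_i=-1,0,1$ for $i=1,2,3$. Give them weight $1$ if $i=1,2$, and weight $-2$ if $i=3$. Let $\Pi$ be the set of six points obtained by permuting the coordinates of $(-1,0,1)$, and let $s_p$ be the sign of the permutation giving $p$. Each $p\in\Pi$ lies on three lines, whose weights sum to zero. Each line contains two points of $\Pi$, with opposite signs.

For $p\in\Pi$, put $\gamma_p=\eta_p\wedge\dlog f_p\in A_p$. Since $\partial\gamma_p=-\eta_p$, this form is nonzero and independent of the choice of $f_p$. The first identity of Lemma \ref{two} then gives $\Phi_p=\gamma_p(x)\gamma_p(y)$.

Choose a linear functional $\lambda$ on $A^2$ with $\lambda(\gamma_p)=s_p$ for $p\in\Pi$, and with $\lambda(A_q)=0$ for $q\notin\Pi$. For each line,
$$\lambda(\eta\wedge\dlog f_i)=\sum_{p\in\Pi\cap Z(f_i)}s_p=0.$$
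So $\lambda$ lies in the source of \eqref{refined}. By Theorem \ref{flags}, the class of $\omega=\sum_{p\in\Pi}s_p\gamma_p$ lies in the image.

For $p\in\Pi$, let $C_p$ be the exceptional curve of the blow-up at $p$. It has weight zero, and we claim that it occurs as a component of $E$ for every $P$. If not, its centre on $P$ is a point. Near that point, every unit on $U$ is a monomial in two local coordinates times an invertible function. The units of order zero along $C_p$ would then restrict to a group of rank at most one, modulo constants. But the ratios of the three equations through $p$ give a group of rank two. This proves the claim.

The residue along $C_p$ is zero on $A_q$ for $q\ne p$, and it is injective on $A_p$. Suppose that some representative $\omega+\eta\wedge\sum b_i\dlog f_i$ has no pole along any $C_p$. Its $A_p$-components then vanish, so
$$s_p+\sum_{f_i(p)=0}b_i=0\qquad(p\in\Pi).$$
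Multiplying by $s_p$ and summing over $\Pi$ gives $6=0$. This contradiction proves (a).

\subsection{Proof of (b)}
Both images are subspaces of $A^M/\eta\wedge A^{M-1}$. We first show that neither changes when $\eta$ is replaced by $t\eta$ with $t\neq0$. For \eqref{refined}, this follows from Theorem \ref{flags}.

For the other image, take residues along the components of weight zero. This resolves $\Omega^\bullet(\log E')$ by $\Omega^\bullet(\log E)$, followed by the shifted logarithmic complexes of the intersections of those components. By the hypothesis and \cite{ESV}, the terms have no higher cohomology. So the hypercohomology is computed by a double complex of global logarithmic forms, with differentials $t\eta\wedge$ and the residue. Multiplying forms of degree $p$ by $t^p$ identifies the double complexes for different $t$, and it preserves the image.

We may therefore take $t$ general. Put $U'=P-E'$, and let $\ml_t$ be the local system of $d+t\eta$ on $U'$. The two images are then those of the maps
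$$H^M_c(U,\chi)\to H^M(U,\chi),\qquad H^M(U',\chi)\to H^M(U,\chi)$$
for $\chi=\ml_t$. The first image is contained in the second, so it suffices to compare ranks.

The Zariski closure of $\{\ml_t\}$ in $\Hom(\pi_1(U'),\C^*)$ is a torus. On a dense Zariski open subset of it, both ranks are constant and $\chi$ has nontrivial monodromy around every component of $E'$. This subset contains $\ml_t$ for general $t$, and it contains torsion points. So we may assume that $\chi$ has finite order.

Let $\widehat U\subset\widehat U'$ be the corresponding cyclic covers of $U\subset U'$. The monodromy condition gives $H^M(U',\chi)=H^M_c(U',\chi)$. This is a summand of $H^M_c(\widehat U',\C)$, which has weights at most $M$ \cite{De2}. So the second image lies in $W_MH^M(\widehat U)$. It remains to see that $H^M_c(\widehat U)$ maps onto $W_MH^M(\widehat U)$, which is a standard consequence of affineness.

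Choose a smooth projective compactification $\widehat P$ of $\widehat U$ with an ample class vanishing on $\widehat U$. The image $I$ of $H^M_c(\widehat U)$ in $H^M(\widehat P)$ is a sub-Hodge structure killed by that class, so it is primitive. By the Hodge--Riemann relations, $H^M(\widehat P)=I\oplus I^\perp$. By Poincar\'e duality, $I^\perp$ is the kernel of restriction to $\widehat U$. Hence $I$ and $H^M(\widehat P)$ have the same image in $H^M(\widehat U)$, namely $W_MH^M(\widehat U)$. Taking isotypical components completes the proof.\qed

\end{document}
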